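\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem_nnum}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\hH}{\widehat{H}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\prof}{\mathrm{Prof}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bi}{\boldsymbol{i}}
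\newcommand{\act}[2]{{}^{#1}{#2}}

\title{A direct proof of the Morita equivalences for cyclotomic Hecke algebras of type~B and~D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Poulain d'Andecy and Rostam showed that a cyclotomic quotient of an affine Hecke algebra of type~B or~D is a direct sum of matrix algebras, whose coefficient algebras are built from cyclotomic quotients with a single orbit of eigenvalues. We give a short, self-contained proof that treats both types together and uses no quiver Hecke algebra. After a localisation, the two sides are quotients of one algebra of operators on rational functions. The isomorphism is given by closed formulas on the generators, and holds over every field and for all non-zero parameters.
\end{abstract}

\section*{Introduction}

An Ariki--Koike algebra~\cite{AK,BM} is obtained from an affine Hecke algebra of type~A, with parameter $q$, by imposing a polynomial relation on the generator $X_1$. Dipper and Mathas~\cite{DM} proved that roots of this polynomial in different $q^2$-orbits do not interact: up to Morita equivalence, the algebra is a direct sum of tensor products of Ariki--Koike algebras, each involving one orbit. Other proofs are due to Hu and Zhou~\cite{HZ}, who use modules over affine Hecke algebras, and to Rostam~\cite{Ro1,Ro2}, who uses the isomorphism of Brundan--Kleshchev and Rouquier~\cite{BK,Rou} with cyclotomic quiver Hecke algebras.

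Poulain d'Andecy and Rostam~\cite{PR} extended the last method to types~B and~D, and theirs is the only proof in these types that we know of. It starts from the isomorphism theorems of Poulain d'Andecy and Walker~\cite{PWB,PWD}, which replace the Hecke algebras by algebras attached to quivers with involution. It then requires a basis theorem for these algebras, a study of reduced expressions in the non-parabolic subgroup $B_{n_1}\times\dots\times B_{n_d}$ of $B_n$ and, for type~D, a passage to fixed-point subalgebras.

\medskip
The purpose of this paper is to prove their result without any of these steps. Let $K$ be a field and let $p,q\in K^\times$. Let $I=\amalg_{j=1}^d I^{(j)}\subseteq K^\times$, where each $I^{(j)}$ is non-empty and stable under inversion and multiplication by $q^{\pm2}$. Let $\Lambda=(\Lambda_i)_{i\in I}$ be a family of non-negative integers with finite support, and let $\Lambda^{(j)}$ be its restriction to $I^{(j)}$. Write $H^\Lambda(B_n)$ for the affine Hecke algebra of type~B with parameters $p,q$, taken modulo $\prod_{i\in I}(X_1-i)^{\Lambda_i}$.

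\begin{theorem_nnum}
There is an explicit isomorphism of algebras
\[
H^\Lambda(B_n) \simeq
\bigoplus_{\substack{n_1, \dots, n_d \geq 0 \\ n_1 + \dots + n_d = n}} \Mat_{\binom{n}{n_1, \dots, n_d}}\Biggl( \bigotimes_{j = 1}^d H^{\Lambda^{(j)}}(B_{n_j})\Biggr).
\]
Hence $H^\Lambda(B_n)$ is Morita equivalent to the direct sum of these tensor products.
\end{theorem_nnum}

This is Theorem~\ref{theorem:B}, and the statement for type~D is Theorem~\ref{theorem:D}. In~\cite{PR} each $I^{(j)}$ is a single orbit, $\operatorname{char}K\neq2$ and $q^2\neq1$. We need none of these hypotheses. We do not consider the graded decomposition for arbitrary quivers, which is an intermediate result of~\cite{PR}.

The idea is the following. A generator of the Hecke algebra acts on rational functions as $q+c\,(r-1)$, where $r$ is a reflection and $c$ is a rational function. When $r$ exchanges variables whose values lie in two different sets $I^{(j)}$, the function $c$ is invertible, so the generator can be replaced by $r$ itself. The matrix units are then plain permutations, and conjugating by a permutation only renames the variables. As a result, we have no relation to check for the isomorphism and no bases to compare. Only elementary commutative algebra and basic facts on Coxeter groups are assumed.

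\medskip
Several ingredients come from earlier work. Producing matrix units from invertible intertwiners is the idea of Lusztig's first reduction theorem~\cite[Theorem~8.6]{Lu2}; see also~\cite[Theorem~4.10]{Op} and~\cite[Theorem~2.1.2]{So}. Those results describe formal or analytic localisations of complex affine Hecke algebras near a central character. We do not use them, but our Theorem~\ref{theorem:decomposition} is an algebraic analogue. Comparing two algebras inside a common polynomial representation is familiar from~\cite{Rou,We,Ma}, and algebras close to the ambient algebra of~\textsection\ref{subsection:localisation} appear in~\cite{Ma,KL}. Profiles, their sorting permutations and the way these move the cyclotomic relation are taken from~\cite{Ro1,PR}; see also~\cite{JP}. What we add is a localisation that inverts enough for the decomposition to be read off from the generators, and leaves the cyclotomic quotients on both sides unchanged.

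\paragraph{Organisation of the paper.}
Section~\ref{section:scalars} contains a general lemma on quotients. In Section~\ref{section:hecke} we define the algebras and recall their polynomial realisation; the classical calculation behind it is included in Appendix~\ref{appendix}. In Section~\ref{section:decomposition} we prove the decomposition, first after localisation and then for cyclotomic quotients. Section~\ref{section:morita} states the outcome in each type.

\section{Quotients and extension of scalars}
\label{section:scalars}

Algebras are unitary $K$-algebras, and $\langle S\rangle$ is the two-sided ideal generated by $S$. The following lemma says when enlarging a commutative subalgebra, not necessarily central, has no effect on a quotient.

\begin{lemma}
\label{lemma:scalars}
Let $H$ and $R$ be subalgebras of an algebra $A$, with $R$ commutative. Let $P\subseteq H\cap R$ be a subalgebra such that the multiplication $R\otimes_P H\to A$ is bijective. Let $J$ be a two-sided ideal of $H$ containing an ideal $\fa$ of $P$ for which $P/\fa\to R/\fa R$ is bijective. Then the natural homomorphism $H/J\to A/AJA$ is an isomorphism.
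\end{lemma}

\begin{proof}
Since $AJ=RHJ=RJ$, we have
\[
A/AJ\simeq R\otimes_P (H/J)\simeq (R/\fa R)\otimes_{P/\fa}(H/J)\simeq H/J,
\]
so the natural map $H/J\to A/AJ$ is bijective. In particular $A=H+AJ$. Hence $JA\subseteq J+JAJ\subseteq AJ$, and $AJA=AJ$.
\end{proof}

\section{Affine Hecke algebras of type B and D}
\label{section:hecke}

We keep $K,p,q,I$ and $\Lambda$ as in the introduction. The case $n=0$ being trivial, we assume $n\geq1$.

\subsection{Definition}

Let $L=\bigoplus_{a=1}^n\mathbb{Z}\epsilon_a$. Its group algebra, with basis $(X^x)_{x\in L}$, is $P=K[X_1^{\pm1},\dots,X_n^{\pm1}]$, where $X_a=X^{\epsilon_a}$. Let $F$ be the field of fractions of $P$. The group $B_n$ of signed permutations acts on $L$, and on $F$ by $\act{w}{X^x}=X^{wx}$. We write $r_a\in\mathfrak{S}_n\subseteq B_n$ for the transposition $(a,a+1)$ and $\sigma_a\in B_n$ for the change of sign of $\epsilon_a$.

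A \emph{root} is either a vector $\alpha=\pm\epsilon_a\pm\epsilon_b$ with $a\neq b$, for which we set $q_\alpha\coloneqq q$, or a vector $\alpha=\pm2\epsilon_a$, for which we set $q_\alpha\coloneqq p$. Let $r_\alpha\in B_n$ be the associated reflection, and put
\[
z_\alpha\coloneqq q_\alpha-q_\alpha^{-1},\qquad
\partial_\alpha(f)\coloneqq\frac{f-\act{r_\alpha}{f}}{1-X^{-\alpha}}\quad\text{for } f\in F.
\]
As $r_\alpha x\in x+\mathbb{Z}\alpha$ for $x\in L$, we have $\partial_\alpha(P)\subseteq P$.

From now on the letter $W$ stands for either $B$ or $D$. The set $\Delta(W_n)$ of simple roots consists of the $\alpha_a\coloneqq\epsilon_{a+1}-\epsilon_a$ for $1\leq a<n$, together with $\alpha_0\coloneqq2\epsilon_1$ in type~B, and with $\alpha_0'\coloneqq\epsilon_1+\epsilon_2$ in type~D if $n\geq2$. Their reflections are the Coxeter generators of the group $W_n$.

\begin{definition}
The affine Hecke algebra $\hH(W_n)$ is generated by the algebra $P$ and elements $g_\alpha$ for $\alpha\in\Delta(W_n)$, subject to
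\begin{align}
(g_\alpha-q_\alpha)(g_\alpha+q_\alpha^{-1})&=0,
\label{relation:quadratic}\\
g_\alpha g_\beta g_\alpha\cdots&=g_\beta g_\alpha g_\beta\cdots &&\text{for }\alpha\neq\beta,
\label{relation:braid}\\
g_\alpha f&=\act{r_\alpha}{f}\,g_\alpha+z_\alpha\partial_\alpha(f) &&\text{for } f\in P,
\label{relation:commutation}
\end{align}
where the number of factors on each side of~\eqref{relation:braid} is the order of $r_\alpha r_\beta$. Its cyclotomic quotient is $H^\Lambda(W_n)\coloneqq\hH(W_n)/\langle\chi(X_1)\rangle$, where
\[
\chi\coloneqq\chi_1\cdots\chi_d,\qquad \chi_j(Y)\coloneqq\prod_{i\in I^{(j)}}(Y-i)^{\Lambda_i}.
\]
In rank $0$ both algebras are $K$.
\end{definition}

These are the algebras of~\cite[\textsection 6]{PR}, with $g_a=g_{\alpha_a}$ and $G_0=g_{\alpha'_0}$. Note that $\hH(D_1)=K[X_1^{\pm1}]$.

\subsection{Tensor products}
\label{subsection:tensor}

Throughout, $\mu=(n_1,\dots,n_d)$ denotes a tuple of non-negative integers with sum $n$. It cuts $\{1,\dots,n\}$ into consecutive \emph{blocks} of sizes $n_1,\dots,n_d$. If $n_j\neq0$, the $j$-th block starts at
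\[
b_j\coloneqq n_1+\dots+n_{j-1}+1.
\]
For each such $j$, shift $\Delta(W_{n_j})$ to the $j$-th block by $\epsilon_a\mapsto\epsilon_{b_j+a-1}$, and let $\Delta_\mu$ be the union of the resulting sets. Its reflections generate $W_\mu\simeq W_{n_1}\times\dots\times W_{n_d}$. The algebra $\bigotimes_j\hH(W_{n_j})$ is presented by $P$ and the $g_\alpha$ for $\alpha\in\Delta_\mu$, with the relations \eqref{relation:quadratic}--\eqref{relation:commutation}.

In type~B, set $\Omega_\mu\coloneqq\{1\}$. In type~D, let $\Omega_\mu$ be the group of products of an even number of the $\sigma_{b_j}$ with $n_j\neq0$. Such a $\sigma_{b_j}$ exchanges the two roots $\epsilon_{b_j+1}\pm\epsilon_{b_j}$ of $\Delta_\mu$ if $n_j\geq2$, and fixes all the others. In both types $\Omega_\mu\cap W_\mu=\{1\}$, and $\omega\in\Omega_\mu$ acts on $\bigotimes_j\hH(W_{n_j})$ by $f\mapsto\act{\omega}{f}$ and $g_\alpha\mapsto g_{\omega\alpha}$.

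\begin{definition}
We set
\[
\hH_\mu\coloneqq\Bigl(\bigotimes_{j=1}^d\hH(W_{n_j})\Bigr)\rtimes\Omega_\mu,
\qquad
H^\Lambda_\mu\coloneqq\hH_\mu\big/\bigl\langle\chi_j(X_{b_j}) : n_j\neq0\bigr\rangle.
\]
\end{definition}

We have $\hH_{(n,0,\dots,0)}=\hH(W_n)$, so results on $\hH_\mu$ apply to $\hH(W_n)$ as well.

\subsection{Polynomial realisation}

Let $F\rtimes B_n=\bigoplus_{w\in B_n}Fw$ be the skew group algebra, in which $wf=\act{w}{f}\,w$. For any root $\alpha$, the Demazure--Lusztig operator~\cite{Lu1} is
\begin{equation}
\label{equation:T}
T_\alpha\coloneqq q_\alpha+c_\alpha(r_\alpha-1)\in F\rtimes B_n,
\qquad\text{where }
c_\alpha\coloneqq\frac{q_\alpha^{-1}-q_\alpha X^{-\alpha}}{1-X^{-\alpha}}=q_\alpha-\frac{z_\alpha}{1-X^{-\alpha}}.
\end{equation}
For $w\in B_n$ and $f\in F$, the definition gives at once
\begin{equation}
\label{equation:T_properties}
wT_\alpha w^{-1}=T_{w\alpha},\qquad T_\alpha f=\act{r_\alpha}{f}\,T_\alpha+z_\alpha\partial_\alpha(f).
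\end{equation}
The next result is classical (see~\cite{Lu2}).

\begin{proposition}
\label{proposition:realisation}
There is an injective homomorphism $\hH_\mu\to F\rtimes B_n$ that is the identity on $P$ and on $\Omega_\mu$ and sends $g_\alpha$ to $T_\alpha$. As a left $P$-module, its image has a basis that is linearly independent over $F$.
\end{proposition}

\begin{proof}
The $T_\alpha$ satisfy~\eqref{relation:quadratic} and~\eqref{relation:braid} by Appendix~\ref{appendix}, and the other relations by~\eqref{equation:T_properties}. For $w\in W_\mu$, let $g_w$ be the product of the $g_\alpha$ along a reduced expression of $w$. By the defining relations, the $g_w\omega$ with $w\in W_\mu$ and $\omega\in\Omega_\mu$ span $\hH_\mu$ as a left $P$-module. Since $c_\alpha\neq0$, the image of $g_w\omega$ lies in $F^\times w\omega+\sum_v Fv\omega$, where $v$ runs over the elements of $W_\mu$ shorter than $w$. These images are therefore linearly independent over $F$, and both claims follow.
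\end{proof}

We identify $\hH_\mu$ and $\hH(W_n)$ with their images, so that $g_\alpha=T_\alpha$.

\section{Decomposition into matrix algebras}
\label{section:decomposition}

In this section we write $\Delta\coloneqq\Delta(W_n)$.

\subsection{Sorting the profiles}

A \emph{profile} is a word $\ft=(\ft_1,\dots,\ft_n)\in\{1,\dots,d\}^n$. The group $B_n$ acts on profiles by place permutation, with the $\sigma_a$ acting trivially. Let $\prof^\mu$ be the set of profiles in which each $j$ occurs $n_j$ times. It is an $\mathfrak{S}_n$-orbit of size $\binom{n}{n_1,\dots,n_d}$. Its weakly increasing element $\ft^\mu$ is fixed by $W_\mu$ and $\Omega_\mu$.

For $\ft\in\prof^\mu$, let $\pi_\ft\in\mathfrak{S}_n$ be the permutation that sorts $\ft$ without exchanging equal letters: it sends the position of the $k$-th occurrence of $j$ to $b_j+k-1$. Thus $\pi_\ft\ft=\ft^\mu$ and $\pi_\ft(1)=b_{\ft_1}$.

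\begin{lemma}
\label{lemma:sorting}
Let $(\ft,\alpha)$ run over $\prof^\mu\times\Delta$.
\begin{enumerate}[label=(\roman*)]
\item The roots $\pi_\ft\alpha$ with $r_\alpha\ft=\ft$ are exactly the elements of $\Delta_\mu$.
\item The elements $\omega_{\ft,\alpha}\coloneqq\pi_\ft r_\alpha\pi_{r_\alpha\ft}^{-1}$ with $r_\alpha\ft\neq\ft$ generate $\Omega_\mu$. They are equal to $1$ unless $\alpha=\alpha'_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\ft_a=\ft_{a+1}$, then $\pi_\ft(a)$ and $\pi_\ft(a+1)=\pi_\ft(a)+1$ lie in the same block. Together with $\pi_\ft(1)=b_{\ft_1}$, this shows that $\pi_\ft\alpha\in\Delta_\mu$ whenever $r_\alpha\ft=\ft$. Conversely, if $\ft$ starts with its $n_j$ letters $j$, then $W_{n_j}\subseteq W_n$ fixes $\ft$, and $\pi_\ft$ shifts $\Delta(W_{n_j})\subseteq\Delta$ to the $j$-th block.

(ii) If $\ft_a\neq\ft_{a+1}$, then $r_a$ does not alter the order of equal letters, so $\pi_{r_a\ft}=\pi_\ft r_a$ and $\omega_{\ft,\alpha_a}=1$. The root $\alpha_0$ does not occur, as its reflection fixes every profile. Finally, let $\alpha=\alpha'_0$, and let $\ft$ start with two distinct letters $j,k$. Then $r_\alpha=\sigma_1\sigma_2r_1$ and $\pi_{r_\alpha\ft}=\pi_\ft r_1$, so that $\omega_{\ft,\alpha}=\pi_\ft\sigma_1\sigma_2\pi_\ft^{-1}=\sigma_{b_j}\sigma_{b_k}$. Every pair $j\neq k$ with $n_j,n_k\neq0$ arises in this way.
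\end{proof}

\subsection{Localisation}
\label{subsection:localisation}

For a profile $\ft$, let $I_\ft\coloneqq I^{(\ft_1)}\times\dots\times I^{(\ft_n)}$, and consider the following localisation of $P$:
\[
R_\ft\coloneqq\{u/v : u,v\in P,\ v\text{ vanishes at no point of }I_\ft\}\subseteq F.
\]
We abbreviate $R_{\ft^\mu}$ to $R_\mu$. As each $I^{(j)}$ is stable under inversion, any $w\in B_n$ maps $R_\ft$ onto $R_{w\ft}$. The key property is that
\begin{equation}
\label{equation:units}
r_\alpha\ft\neq\ft\quad\implies\quad 1-X^{-\alpha}\text{ and }c_\alpha\text{ are units of }R_\ft.
\end{equation}
Indeed, in this case $\alpha=\pm\epsilon_a\pm\epsilon_b$ with $\ft_a\neq\ft_b$. The value $i_a^{\pm1}i_b^{\pm1}$ of $X^\alpha$ at a point $\bi\in I_\ft$ is neither $1$ nor $q^2$, since otherwise $i_a$ and $i_b$ would lie in the same set $I^{(j)}$.

Let $\mathcal{F}\coloneqq\bigoplus_\ft Fe_\ft$, where the $e_\ft$ are orthogonal idempotents indexed by all profiles. The group $B_n$ acts on $\mathcal F$ by $\act{w}{(fe_\ft)}=\act{w}{f}\,e_{w\ft}$, and preserves the subalgebra $R\coloneqq\bigoplus_\ft R_\ft e_\ft$. We embed $F$ diagonally in $\mathcal{F}$, so that $F\rtimes B_n\subseteq\mathcal{F}\rtimes B_n$. The definition of $\partial_\alpha(f)$ and the formulas~\eqref{equation:T_properties} extend unchanged to $f\in\mathcal{F}$. We define
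\[
A\coloneqq R\,\hH(W_n)\subseteq\mathcal{F}\rtimes B_n,
\qquad
A_\mu\coloneqq R_\mu\hH_\mu\subseteq F\rtimes B_n,
\]
where juxtaposition denotes the linear span of the products.

\begin{lemma}
\label{lemma:subalgebras}
The spaces $A$ and $A_\mu$ are subalgebras. The multiplication maps $R\otimes_P\hH(W_n)\to A$ and $R_\mu\otimes_P\hH_\mu\to A_\mu$ are bijective.
\end{lemma}

\begin{proof}
If $r_\alpha\ft=\ft$ then $\partial_\alpha(R_\ft)\subseteq R_\ft$, because $\partial_\alpha(u/v)=\partial_\alpha(u\cdot\act{r_\alpha}{v})/(v\cdot\act{r_\alpha}{v})$. Using~\eqref{equation:units} for the other components, we get $\partial_\alpha(R)\subseteq R$. Hence~\eqref{equation:T_properties} gives $T_\alpha R\subseteq RT_\alpha+R$ for $\alpha\in\Delta$, and $T_\alpha R_\mu\subseteq R_\mu T_\alpha+R_\mu$ for $\alpha\in\Delta_\mu$. Since $\Omega_\mu$ preserves $R_\mu$, the first claim follows. The second holds because the $P$-bases of Proposition~\ref{proposition:realisation} are linearly independent over $F$, and thus, component by component, over $\mathcal{F}$.
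\end{proof}

\subsection{Decomposition of the localised algebra}

For an algebra $C$, let $\Mat_\mu(C)$ be the algebra of matrices over $C$ with rows and columns indexed by $\prof^\mu$. Its matrix units are denoted $M_{\fs,\ft}$.

\begin{theorem}
\label{theorem:decomposition}
There is an isomorphism of algebras
\[
\eta:\bigoplus_\mu\Mat_\mu(A_\mu)\longrightarrow A,\qquad xM_{\fs,\ft}\longmapsto\pi_\fs^{-1}\,e_{\ft^\mu}\,x\,\pi_\ft,
\]
where $x\in A_\mu$ and $\fs,\ft\in\prof^\mu$.
\end{theorem}

\begin{proof}
First regard $\eta$ as a linear map to $\mathcal{F}\rtimes B_n$. The idempotent $e_{\ft^\mu}$ commutes with $A_\mu$, so $\eta(xM_{\fs,\ft})$ lies in $e_\fs(\mathcal{F}\rtimes B_n)e_\ft$. It is non-zero if $x\neq0$, and $\eta(xM_{\fs,\ft})\eta(yM_{\ft,\ft'})=\eta(xyM_{\fs,\ft'})$. As the $e_\ft$ are orthogonal with sum $1$, the map $\eta$ is an injective homomorphism.

To find its image, let $\ft\in\prof^\mu$ and $\alpha\in\Delta$. By Lemma~\ref{lemma:sorting} and~\eqref{equation:T_properties}, we have
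\begin{equation}
\label{equation:generators}
\begin{aligned}
\eta\bigl(\act{\pi_\ft}{f}\,M_{\ft,\ft}\bigr)&=fe_\ft &&\text{for } f\in R_\ft,\\
\eta\bigl(T_{\pi_\ft\alpha}M_{\ft,\ft}\bigr)&=e_\ft T_\alpha &&\text{if } r_\alpha\ft=\ft,\\
\eta\bigl(\omega_{\ft,\alpha}M_{\ft,r_\alpha\ft}\bigr)&=e_\ft r_\alpha &&\text{if } r_\alpha\ft\neq\ft.
\end{aligned}
\end{equation}

$\bullet$ The matrices on the left generate $\bigoplus_\mu\Mat_\mu(A_\mu)$. Indeed, they include all the $M_{\ft,\ft}$ and $M_{\ft,r_a\ft}$, whose products give all the matrix units. By Lemma~\ref{lemma:sorting}, their entries in the summand $\mu$ generate $A_\mu$.

$\bullet$ The elements on the right generate $A$. Indeed, $A$ is generated by $R$ and all the $e_\ft T_\alpha$. If $r_\alpha\ft\neq\ft$, then
\begin{equation}
\label{equation:exchange}
e_\ft T_\alpha=(q-c_\alpha)e_\ft+c_\alpha\,e_\ft r_\alpha,
\end{equation}
and $c_\alpha$ is a unit of $R_\ft$ by~\eqref{equation:units}. So the generator $e_\ft T_\alpha$ can be replaced by $e_\ft r_\alpha$.
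\end{proof}

\subsection{Cyclotomic quotients}

We now show that the localisation does not change the cyclotomic quotients. For this we must locate the eigenvalues of all the $X_a$. The next lemma is a variant of~\cite[Proposition~3.1]{PWB} and rests on the same identity.

\begin{lemma}
\label{lemma:eigenvalues}
Let $J$ be a two-sided ideal of $\hH_\mu$, let $a$ and $a+1$ lie in the same block, and let $h\in K[Y]$. If $h(X_a)\in J$, then $h(q^{-2}X_{a+1})\,h(q^2X_{a+1})\,h(X_{a+1})\in J$.
\end{lemma}

\begin{proof}
By~\eqref{equation:T}, the algebra $\hH_\mu$ contains
\[
\phi\coloneqq(X_{a+1}-X_a)T_{\alpha_a}-(q-q^{-1})X_{a+1}=(q^{-1}X_{a+1}-qX_a)\,r_a.
\]
So $J$ contains $-\phi\,h(X_a)\,\phi=(X_a-q^{-2}X_{a+1})(X_a-q^2X_{a+1})\,h(X_{a+1})$, and also its multiple
\[
\bigl(h(X_a)-h(q^{-2}X_{a+1})\bigr)\bigl(h(X_a)-h(q^2X_{a+1})\bigr)\,h(X_{a+1}).
\]
Since $h(X_a)\in J$, the result follows.
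\end{proof}

\begin{proposition}
\label{proposition:cyclotomic}
The inclusions $\hH(W_n)\subseteq A$ and $\hH_\mu\subseteq A_\mu$ induce isomorphisms
\[
H^\Lambda(W_n)\simeq A/\langle\chi(X_1)\rangle
\qquad\text{and}\qquad
H^\Lambda_\mu\simeq A_\mu\big/\bigl\langle\chi_j(X_{b_j}):n_j\neq0\bigr\rangle.
\]
\end{proposition}

\begin{proof}
Let $J$ be the ideal defining $H^\Lambda(W_n)$ in the first case, and $H^\Lambda_\mu$ in the second. By Lemma~\ref{lemma:eigenvalues} and induction, $J$ contains elements $h_1(X_1),\dots,h_n(X_n)$, where each $h_a$ is a non-zero split polynomial with roots in $I$. In the second case the roots of $h_a$ lie in $I^{(j)}$ when $a$ is in the $j$-th block. Let $\fa$ be the ideal of $P$ generated by these elements.

By the Chinese remainder theorem, $P/\fa$ is a finite direct sum of algebras $P_{\bi}$, indexed by the tuples $\bi=(i_1,\dots,i_n)$ with $h_a(i_a)=0$ for all $a$, such that every $X_a-i_a$ is nilpotent in $P_{\bi}$. If $\bi\in I_\ft$, the denominators defining $R_\ft$ are already invertible in $P_{\bi}$, so $R_\ft\otimes_PP_{\bi}=P_{\bi}$. If $\bi\notin I_\ft$, some $X_a-i_a$ is invertible in $R_\ft$, so $R_\ft\otimes_PP_{\bi}=0$.

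Each $\bi$ lies in exactly one $I_\ft$, and in the second case this $\ft$ is $\ft^\mu$. Therefore $P/\fa\to R/\fa R$ is bijective in the first case, and $P/\fa\to R_\mu/\fa R_\mu$ is bijective in the second. We conclude by Lemmas~\ref{lemma:subalgebras} and~\ref{lemma:scalars}.
\end{proof}

In particular, every fraction in $R_\mu$ defines an element of $H^\Lambda_\mu$.

\begin{corollary}
\label{corollary:main}
There is an isomorphism of algebras $H^\Lambda(W_n)\simeq\bigoplus_\mu\Mat_\mu(H^\Lambda_\mu)$, given for $1\leq a\leq n$ and $\alpha\in\Delta$ by
\begin{equation}
\label{equation:explicit}
\begin{aligned}
X_a&\longmapsto\sum_\ft X_{\pi_\ft(a)}M_{\ft,\ft},\\
g_\alpha&\longmapsto\sum_{\ft\,:\,r_\alpha\ft=\ft}g_{\pi_\ft\alpha}M_{\ft,\ft}
+\sum_{\ft\,:\,r_\alpha\ft\neq\ft}\Bigl((q-c_{\pi_\ft\alpha})M_{\ft,\ft}+c_{\pi_\ft\alpha}\,\omega_{\ft,\alpha}M_{\ft,r_\alpha\ft}\Bigr).
\end{aligned}
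\end{equation}
\end{corollary}

\begin{proof}
By~\eqref{equation:generators} and~\eqref{equation:exchange}, these formulas give $\eta^{-1}(X_a)$ and $\eta^{-1}(T_\alpha)$. In particular, the component of $\eta^{-1}(\chi(X_1))$ in $\Mat_\mu(A_\mu)$ is diagonal, and its diagonal entries run through the $\chi(X_{b_j})$ with $n_j\neq0$. The ideal generated by a matrix consists of all matrices over the ideal generated by its entries. Hence
\[
A/\langle\chi(X_1)\rangle\simeq\bigoplus_\mu\Mat_\mu\Bigl(A_\mu\big/\bigl\langle\chi(X_{b_j}):n_j\neq0\bigr\rangle\Bigr).
\]
For $k\neq j$ the factor $\chi_k(X_{b_j})$ is a unit of $R_\mu$, so we may replace $\chi(X_{b_j})$ by $\chi_j(X_{b_j})$. It remains to apply Proposition~\ref{proposition:cyclotomic} to both sides.
\end{proof}

\begin{remark}
The inverse isomorphism is given on generators by~\eqref{equation:generators}. In $H^\Lambda(W_n)$, the idempotent $e_\ft$ becomes the projector onto the generalised eigenspaces of $(X_1,\dots,X_n)$ with eigenvalues in $I_\ft$. For $r_\alpha\ft\neq\ft$, the element $e_\ft r_\alpha$ becomes $(c_\alpha^{-1}e_\ft)\,g_\alpha\,e_{r_\alpha\ft}$.
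\end{remark}

\section{Morita equivalences in type B and D}
\label{section:morita}

We now describe $H^\Lambda_\mu$ in each type, and so recover the two main theorems of~\cite[\textsection 6]{PR}. The Morita equivalences follow from the isomorphisms, since $\Mat_\mu(C)$ is Morita equivalent to $C$.

\subsection{Type B}

\begin{theorem}
\label{theorem:B}
The formulas~\eqref{equation:explicit}, in which every $\omega_{\ft,\alpha}$ is $1$, define an isomorphism of algebras
\[
H^\Lambda(B_n) \simeq
\bigoplus_{\substack{n_1, \dots, n_d \geq 0 \\ n_1 + \dots + n_d = n}} \Mat_{\binom{n}{n_1, \dots, n_d}}\Biggl( \bigotimes_{j = 1}^d H^{\Lambda^{(j)}}(B_{n_j})\Biggr).
\]
Hence $H^\Lambda(B_n)$ is Morita equivalent to $\bigoplus_{n_1+\dots+n_d=n}\bigotimes_{j=1}^dH^{\Lambda^{(j)}}(B_{n_j})$.
\end{theorem}

\begin{proof}
The group $\Omega_\mu$ is trivial, and $X_{b_j}$ is the generator $X_1$ of the $j$-th tensor factor. So $H^\Lambda_\mu=\bigotimes_jH^{\Lambda^{(j)}}(B_{n_j})$, and Corollary~\ref{corollary:main} applies.
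\end{proof}

\subsection{Type D}

Let $l(\mu)$ be the number of non-zero entries of $\mu$, so that $\Omega_\mu\simeq C_2^{l(\mu)-1}$ is the group of even elements of $C_2^{l(\mu)}$. By~\textsection\ref{subsection:tensor}, the generator $\sigma_{b_j}$ acts on the $j$-th tensor factor only, where it inverts $X_1$, exchanges $G_0$ and $g_1$ if $n_j\geq2$, and fixes the other generators. This is the action considered in~\cite{PR}. As in that paper, we set $\widetilde\Lambda_i\coloneqq\min\{\Lambda_i,\Lambda_{i^{-1}}\}$.

\begin{theorem}
\label{theorem:D}
The formulas~\eqref{equation:explicit} define an isomorphism of algebras
\[
H^\Lambda(D_n) \simeq
\bigoplus_{\substack{n_1, \dots, n_d \geq 0 \\ n_1 + \dots + n_d = n}} \Mat_{\binom{n}{n_1, \dots, n_d}}\bigl(\mathcal{H}(n_1,\dots,n_d)\bigr),
\]
where $\mathcal{H}(\mu)\coloneqq H^{\Lambda^{(j)}}(D_n)$ if $l(\mu)=1$ and $n_j=n$, and
\[
\mathcal{H}(\mu)\coloneqq\Bigl(\bigotimes_{j\,:\,n_j\neq0}H^{\widetilde\Lambda^{(j)}}(D_{n_j})\Bigr)\rtimes C_2^{l(\mu)-1}\qquad\text{if } l(\mu)>1.
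\]
Hence $H^\Lambda(D_n)$ is Morita equivalent to $\bigoplus_\mu\mathcal{H}(\mu)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{corollary:main} we only have to show that $H^\Lambda_\mu=\mathcal{H}(\mu)$, for which we follow~\cite[\textsection 5.2]{PR}. If $l(\mu)=1$, then $\Omega_\mu$ is trivial and this is the definition. Suppose that $l(\mu)>1$. For each $j$ with $n_j\neq0$, some element of $\Omega_\mu$ conjugates $X_{b_j}$ to its inverse, so the ideal defining $H^\Lambda_\mu$ contains both $\chi_j(X_{b_j})$ and $\chi_j(X_{b_j}^{-1})$. In the principal ideal domain $K[Y^{\pm1}]$, the greatest common divisor of $\chi_j(Y)$ and $\chi_j(Y^{-1})$ is
\[
\widetilde\chi_j(Y)\coloneqq\prod_{i\in I^{(j)}}(Y-i)^{\widetilde\Lambda_i}.
\]
Thus $H^\Lambda_\mu=\hH_\mu/\langle\widetilde\chi_j(X_{b_j}):n_j\neq0\rangle$. Since $\widetilde\chi_j(Y^{-1})$ is a unit multiple of $\widetilde\chi_j(Y)$, the ideal of $\bigotimes_j\hH(D_{n_j})$ generated by the $\widetilde\chi_j(X_{b_j})$ is stable under $\Omega_\mu$. The quotient is therefore the semi-direct product $\mathcal{H}(\mu)$.
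\end{proof}

\appendix

\section{Relations for the Demazure--Lusztig operators}
\label{appendix}

For completeness we prove the classical fact that the $T_\alpha$, for $\alpha\in\Delta_\mu$, satisfy~\eqref{relation:quadratic} and~\eqref{relation:braid}. We use only~\eqref{equation:T} and~\eqref{equation:T_properties}.

From $c_\alpha+c_{-\alpha}=q_\alpha+q_\alpha^{-1}$ we get
\[
(T_\alpha-q_\alpha)^2=c_\alpha(c_{-\alpha}r_\alpha-c_\alpha)(r_\alpha-1)=-(q_\alpha+q_\alpha^{-1})(T_\alpha-q_\alpha),
\]
which is~\eqref{relation:quadratic}. In other words $T_\alpha^{-1}=T_\alpha-z_\alpha$, and~\eqref{equation:T_properties} gives
\begin{equation}
\label{equation:moves}
T_\alpha X^x=X^xT_\alpha\ \text{ if } r_\alpha x=x,
\qquad
T_\alpha X^x=X^{r_\alpha x}T_\alpha^{-1}\ \text{ if } r_\alpha x=x+\alpha.
\end{equation}

If $\alpha$ and $\beta$ are orthogonal, then $r_\alpha$ and $c_\alpha$ commute with $r_\beta$ and $c_\beta$, so $T_\alpha T_\beta=T_\beta T_\alpha$. Any other pair of distinct elements of $\Delta_\mu$ is conjugate under $B_n$ to $\{\alpha_1,\alpha_2\}$ or to $\{\alpha_0,\alpha_1\}$. For these two pairs, let $G$ be the dihedral group generated by the two reflections, let $w_0$ be its longest element, and let $E=\sum_{w\in G}f_ww$ be the difference of the two sides of~\eqref{relation:braid}.

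We have $f_{w_0}=0$, since on each side the coefficient of $w_0$ is the product of the $c_\gamma$ over the positive roots $\gamma$ of $G$. Applying $E$ to $1\in F$ gives $\sum_wf_w=0$, since $T_\alpha\cdot1=q_\alpha$. It is now enough to find $x\in L$, with stabiliser of order $2$ in $G$, such that
\[
EX^x=X^{w_0x}E.
\]
Indeed, this forces $f_w=0$ unless $wx=w_0x$. Only one coefficient besides $f_{w_0}$ is left, and it vanishes because the sum does. Below we write $T_a$ and $z_a$ for $T_{\alpha_a}$ and $z_{\alpha_a}$.

\paragraph{Case $\{\alpha_1,\alpha_2\}$.}
Here $E=T_1T_2T_1-T_2T_1T_2$, and we take $x=\epsilon_1$. By~\eqref{equation:moves},
\[
EX_1=X_3\bigl(T_1T_2^{-1}T_1^{-1}-T_2^{-1}T_1^{-1}T_2\bigr).
\]
The bracket equals $E$, because $z_1=z_2$ and thus
\[
T_1T_2^{-1}T_1^{-1}=T_1T_2T_1-z_1T_1T_2-z_1,
\qquad
T_2^{-1}T_1^{-1}T_2=T_2T_1T_2-z_1T_1T_2-z_1.
\]

\paragraph{Case $\{\alpha_0,\alpha_1\}$.}
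Here $E$ is the commutator $[T_0,U]$, where $U\coloneqq T_1T_0T_1$, and we take $x=-\epsilon_2$. By~\eqref{equation:moves} we have $UX_2^{-1}=X_2U^{-1}$, so $EX_2^{-1}=X_2[T_0,U^{-1}]$. It remains to see that $T_0$ commutes with
\[
U-U^{-1}=z_1T_0T_1+z_0+z_1T_1^{-1}T_0^{-1}=z_0-z_1^2T_0^{-1}+z_1\bigl(T_0T_1+T_1T_0^{-1}\bigr).
\]
This follows from
\[
[T_0,\,T_0T_1+T_1T_0^{-1}]=(T_0^2-1)T_1-T_0T_1(T_0-T_0^{-1})=z_0T_0T_1-z_0T_0T_1=0.
\]

\end{document}
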